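\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title[Steinberg-like characters and maximal tori]
{On Steinberg-like characters of Chevalley groups and their restrictions
to maximal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pellegrini and Zalesski proved that, outside a few families of small rank, a
simple group $G$ of Lie type in characteristic $p$ has only one character of
degree $|G|_p$ supported on the semisimple elements, namely the Steinberg
character. Their proof rests on computer calculations with generic character
tables. We give a short proof by hand. We divide by the Steinberg character,
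restrict to a maximal torus, and count Weyl group orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple group of Lie type over a finite field of characteristic
$p$. A complex character of $G$, possibly reducible, is \emph{$p$-vanishing}
if it is zero at every non-semisimple element. Its degree is then a multiple
of $|G|_p$. As in \cite{MZ}, we call it \emph{Steinberg-like} if its degree is
exactly $|G|_p$. The basic example is the Steinberg character $St$.

Every projective module in characteristic $p$ has a $p$-vanishing character.
The projective modules of dimension $|G|_p$ were classified by Malle and
Weigel \cite{MW} and Zalesski \cite{Z1}. Pellegrini and Zalesski then removed
the hypothesis of projectivity. We give a new proof of their main theorem
\cite[Theorem 1.1]{PZ}.

\begin{theo}\label{main}
Let $G$ be a finite simple group of one of the types
\begin{gather*}
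A_n\ (n>4),\quad {}^2A_n\ (n>2),\quad B_n\ (n>5,\ p\text{ odd}),\quad
C_n\ (n>2),\quad D_n\ (n>5),\\
{}^2D_n\ (n>3),\quad {}^3D_4,\quad E_6,\quad {}^2E_6,\quad E_7,\quad E_8,\quad
F_4,\quad {}^2F_4,\quad G_2
\end{gather*}
in characteristic $p$. Then every $p$-vanishing character of $G$ of degree
$|G|_p$ equals $St$.
\end{theo}

The proof in \cite{PZ} is an induction on the rank, and most of the work lies
in the base cases. There one lists, with the help of \textsc{chevie}, all
characters that restrict to the regular character of a Sylow $p$-subgroup,
and tests them against the character table. Malle and Zalesski \cite{MZ} later
treated the orthogonal groups left open in \cite{PZ}, and refer to \cite{PZ}
for the groups above. We know of no other proof of Theorem \ref{main}.

We do not look for the constituents of a Steinberg-like character $\chi$.
Instead we study the function $\phi=\chi/St$. Its restriction to a maximal
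torus $T$ is an integral combination of Weyl group orbits of linear
characters, and the equality $\phi(1)=1$ allows very few orbits to appear.
A subgroup $S$ of $T$ may also lie in a proper Levi subgroup, where $\phi$ is
already known. We compare the two descriptions of $\phi|_S$. Often it is
enough to count the non-trivial characters in each.

The general results we quote are the basic theory of Deligne--Lusztig
characters and Lusztig's Jordan decomposition. The specific data we quote are
the characters of $GL(2,q)$, the unipotent characters in type $A$, one
character degree of $G_2(q)$, and the Weyl groups of three tori of ${}^2F_4$.
No result of \cite{PZ} is assumed. We do not reprove its other results, which
describe the reducible Steinberg-like characters in small rank.

Several ideas come from earlier work. Descent to Levi subgroups is used in
\cite{MW,Z1,PZ}. The choice of base cases, the passage to a group with
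connected centre, and the use of the unique regular constituent (here Lemma
\ref{torus}(2)) follow \cite{PZ}. Formula \eqref{exp} is a form of
\cite[7.3]{DL}; it is used in \cite{HZ,Z2} to decompose $\phi\cdot St$ for
given functions $\phi$. The first step in the proof of Lemma \ref{prod} also
appears in \cite[\S 2]{MZ}.

\begin{notation}
From now on $\mathbf G$ is a simply connected semisimple group in
characteristic $p$ with a Steinberg endomorphism $F$, and $G=\mathbf G^F$ has
no factor of type ${}^2G_2$. For an $F$-stable group $\mathbf X$ we write
$X=\mathbf X^F$. We let $\mathbf H$ be a connected reductive group, to which
$F$ extends, with connected centre and derived group $\mathbf G$. Tori are
$F$-stable. A \emph{Levi subgroup} is an $F$-stable Levi subgroup of an
$F$-stable parabolic subgroup. We fix a maximally split torus $\mathbf T_0$ of
$\mathbf H$, and call a maximal torus \emph{elliptic} if it lies in no proper
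Levi subgroup.

A \emph{node} is a node of the Coxeter diagram of the BN-pair of $G$. For a
set $J$ of nodes, $P_J$ and $L_J$ are the standard parabolic and Levi
subgroups, and $G_J=[\mathbf L_J,\mathbf L_J]^F$. Thus each $G_i$ is a group
$SL(2,\cdot)$, $SU(3,\cdot)$ or ${}^2B_2(\cdot)$. We write $\ov\chi_L$ for
Harish-Chandra restriction, $R_T^H\theta$ for a Deligne--Lusztig character,
and $\ep_H,\ep_T$ for the usual signs.

Let $\mu$ be the group of $(q+1)$-th roots of unity in $\mathbb F_{q^2}$. We
write the cyclic group $A=\Irr\mu$ additively, denote the character $a\in A$
by $x\mapsto x^a$, and put $c_a=x^a+x^{-a}$.
\end{notation}

\section{$p$-vanishing characters and Levi subgroups}

Throughout, $\chi$ is a Steinberg-like character of $G$, and
$\phi(s)=\chi(s)/St(s)$ for semisimple $s\in G$. Thus $\chi=\phi\cdot St$ and
$\phi(1)=1$.

\begin{lemma}\label{levi}
Let $\mathbf L$ be a Levi subgroup of $\mathbf G$ and
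$K=[\mathbf L,\mathbf L]^F$. Then $\ov\chi_L=\phi\cdot St_L$. In particular,
$\phi\cdot St_K$ is a Steinberg-like character of $K$, and $\phi$ restricts to
a linear character of $T_0\cap G$.
\end{lemma}

\begin{proof}
Let $V$ be the unipotent radical of the parabolic subgroup, and let $l\in L$.
If $l$ is a $p'$-element, the $p'$-elements of $lV$ are the $V$-conjugates of
$l$, by the Schur--Zassenhaus theorem. Otherwise $lV$ contains no
$p'$-element. Hence $\ov\chi_L(l)=\chi(l)/|C_V(l)|$. The same formula holds
for $St$, whose Harish-Chandra restriction is $St_L$.
\end{proof}

So whatever we prove about $\phi$ for a group $G_J$ also holds inside $G$. Call
a node $i$ \emph{good} if $\phi=1$ on the semisimple elements of $G_i$, and
\emph{bad} otherwise. Our aim is to show that all nodes are good.

\begin{lemma}\label{extend}
Every $p$-vanishing character of $G$ is $H$-invariant. It extends to a
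character of $H$ if $H/G$ is cyclic or $H=G\times Z(H)$.
\end{lemma}

\begin{proof}
A semisimple element $s\in G$ lies in a maximal torus $T$ of $H$, and $H=GT$.
So the $H$-class of $s$ is its $G$-class. This gives invariance, and the rest
is Clifford theory.
\end{proof}

We need an extension only for $G=SL(n,q)$, $SU(n,q)$, $Sp(2n,q)$, where we take
$H=GL(n,q)$, $U(n,q)$, $CSp(2n,q)$, and for the types ${}^2B_2$, $G_2$,
${}^3D_4$, ${}^2F_4$, where $H=G\times Z(H)$. We denote it again by $\chi$. It
need not be $p$-vanishing outside $G$.

\section{Restriction to maximal tori}

In this section $\chi$ is any character of $H$ whose restriction to $G$ is
Steinberg-like. By Lemma \ref{levi}, this hypothesis passes to
$(L,\ov\chi_L)$ for every Levi subgroup $L$ of $H$.

\subsection{Standard facts}
Let $\mathbf T$ be a maximal torus of $\mathbf H$, with cocharacter lattice
$Y$, root system $\Phi$ and Weyl group $W$. Put $N=W^F$. An \emph{orbit} means
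an $N$-orbit on $\Irr T$. Since $T\cong Y/(F-1)Y$, we may view
$\theta\in\Irr T$ as an $F$-invariant homomorphism $Y\to\mathbb Q/\mathbb Z$.
Restriction to a subtorus is then restriction to a sublattice. Put
\[
\Phi_\theta=\{\alpha\in\Phi:\theta(\alpha^\vee)=0\}.
\]
The stabiliser $W_\theta$ of $\theta$ is the Weyl group of $\Phi_\theta$
\cite[5.13]{DL}. We call $\theta$ \emph{nonsingular} if
$\Phi_\theta=\emptyset$. Note that $\theta$ is trivial on $T\cap G$ exactly
when $\Phi_\theta=\Phi$.

For $w\in W$, the twisted torus $\mathbf T_w$ has the same lattice $Y$, with
$F$ replaced by $wF$. It may be chosen to contain any subtorus of $\mathbf T$
fixed pointwise by $w$. The pairs $(T_w,\theta)$ with $w\in W_\theta$ are the
\emph{twists} of $(T,\theta)$. The constituents of their Deligne--Lusztig
characters form the \emph{series} of $\theta$.

\medskip\noindent
{\bf Jordan decomposition} (\cite[4.23]{Lu}, \cite[\S 2.6]{GM}). The series of
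$\theta$ determines a centraliser $\mathbf C=\mathbf C_\theta$ in the dual
group. It is connected reductive, its root system is dual to $\Phi_\theta$,
and its maximal tori are the duals $\mathbf T_w^*$ with $w\in W_\theta$. Two
twists are $H$-conjugate if and only if these tori are $C$-conjugate. There is
a bijection $\rho\mapsto\rho_u$ from the series to the unipotent characters of
$C$ such that
\[
\ep_H(\rho,R_{T_w}^H\theta)=\ep_C(\rho_u,R_{T_w^*}^C1),\qquad
\rho(1)=\rho_u(1)\,|H|_{p'}/|C|_{p'}.
\]

\noindent
{\bf Unipotent characters} (\cite[\S 15.4]{DM}, \cite[\S\S 13.7, 13.8]{Ca}).
Let $B$ be a Borel subgroup of $C$. We say that $C$ has \emph{linear type} if
all its simple factors are untwisted of type $A$.
\begin{itemize}
\item[(U1)] In linear type, the unipotent characters and the classes of
maximal tori are indexed by the irreducible characters $\zeta$ and the classes
$w$ of a product of symmetric groups. The multiplicity of the character
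$\zeta$ in the Deligne--Lusztig character of $w$ is $\zeta(w)$, and $w=1$
gives $1_B^C$. There is one class of elliptic tori.
\item[(U2)] In type ${}^2A_2(r)$ the unipotent characters are $1$, $St$ and a
cuspidal character $\kappa$, and $1_B^C=1+St$. There are two classes of
elliptic tori, of orders $(r+1)^2$ and $r^2-r+1$ in $SU(3,r)$. For these,
$\ep_C\ep_{T}R_{T}^C1$ is $St-1-2\kappa$ and $St-1+\kappa$ respectively.
\item[(U3)] In type ${}^2A_3$ every unipotent character occurs in $1_B^C$.
\end{itemize}

\subsection{The coefficients of $\phi$}
Let $\psi_\theta=\sum(\chi,\rho)\rho_u$, where $\rho$ runs over the series of
$\theta$. Define the integers
\begin{gather*}
m(T,\theta)=\ep_H\ep_T(\chi,R_T^H\theta)=\ep_C\ep_T(\psi_\theta,R_{T^*}^C1),\\
\gamma_\theta=(\psi_\theta,St_C)\geq0,\qquad
b_\theta=(\psi_\theta,1_B^C)\geq0.
\end{gather*}
We call $m(T,\theta)$ the \emph{coefficient} of the orbit of $\theta$, and say
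that $\theta$ \emph{occurs} if it is non-zero.

\begin{lemma}\label{torus}
$(1)$ For $t\in T\cap G$ we have
\begin{equation}\label{exp}
\phi(t)=\sum_{\theta\in\Irr T}m(T,\theta)\,\theta(t).
\end{equation}

$(2)$ The sum of the $\gamma_\theta$ over all series is $1$.
\end{lemma}

\begin{proof}
(1) Let $D=C^\circ_{\mathbf H}(t)^F$. By the character formula
\cite[7.2.8]{Ca},
\[
\sum_\theta(\chi,R_T^H\theta)\,\theta(t)
=\frac{|T|}{|D|}\sum_{u\in D\text{ unipotent}}Q_T^D(u)\chi(tu).
\]
As $tu\in G$, only $u=1$ contributes. Now use
$Q_T^D(1)=\ep_D\ep_T|D|_{p'}/|T|$ and $St(t)=\ep_H\ep_D|D|_p$.

(2) Take $t=1$ in \eqref{exp} for each $T_w$, $w\in W$, and add. The total is
$|W|$. A series accounts for $|W:W_\theta|$ homomorphisms $\theta$, each of
which appears for $w$ in one coset of its stabiliser. Since $St_C$ is the
average of the $\ep_C\ep_{T_w}R^C_{T_w^*}1$ over this coset \cite[7.6.6]{Ca},
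the series contributes $|W|\gamma_\theta$.
\end{proof}

If $\theta$ is nonsingular, then $\mathbf C$ is a torus and
$m(T,\theta)=\gamma_\theta$. So at most one nonsingular orbit occurs, and its
coefficient is $1$. We always write $e\in\{0,1\}$ for the number of nonsingular
orbits that occur, and $\eta$ for a representative when $e=1$. We write
$[\theta]$ for the sum of the orbit of $\theta$, and $m_0$ for the sum of the
coefficients of the characters that are trivial on $T\cap G$.

To control the singular orbits, we apply the same remark to Levi subgroups.
Say that $\theta$, or its series, is \emph{attached} to a Levi subgroup $L$ of
$H$ if there is a twist $(T',\theta)$ with $\mathbf T'\subseteq\mathbf L$, up
to conjugacy, such that no root of $\mathbf L$ lies in $\Phi_\theta$.

\begin{lemma}\label{attach}
At most one series attached to $L$ has $b_\theta\neq0$. For this series
$b_\theta=1$, and $\pm R_{T'}^L\theta$ is an irreducible constituent of
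$\ov\chi_L$. Moreover, if $S=T'\cap[\mathbf L,\mathbf L]$, then $\theta|_S$ has
positive multiplicity in $\phi|_S$.
\end{lemma}

\begin{proof}
The roots of the parabolic subgroup meet $\Phi_\theta$ in an $F$-stable
positive system. So the dual of $\mathbf T'$ is maximally split in $\mathbf C$,
and
\[
b_\theta=m(T',\theta)=\ep_L\ep_{T'}(\ov\chi_L,R_{T'}^L\theta).
\]
As $\theta$ is nonsingular for $L$, Lemma \ref{torus}(2) for $L$ gives all but
the last claim. Every character of $T'$ that agrees with $\theta$ on $S$ is
also nonsingular for $L$, so has non-negative coefficient. The last claim
follows from \eqref{exp}.
\end{proof}

\begin{lemma}\label{bounds}
Let $T$ be elliptic.
\begin{itemize}
\item[(1)] Consider the orbits attached to a given $L$ for which $C_\theta$ has
linear type. They satisfy $|m(T,\theta)|=b_\theta\leq1$, and at most one of
them occurs.
\item[(2)] Consider the orbits for which $C_\theta$ has type ${}^2A_2(r)$ and
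$T^*$ has type $(r+1)^2$. They satisfy $m(T,\theta)\leq\gamma_\theta$, and the
sum of their coefficients is at most $1$.
\item[(3)] If $C_\theta$ has type ${}^2A_2(r)$ and $T^*$ has type $r^2-r+1$,
then $m(T,\theta)\geq-b_\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
The torus $T^*$ is elliptic in $C$. In (1) and (2) its class is therefore
determined, so distinct orbits lie in distinct series. In (1) we have
$b_\theta\leq1$ by Lemma \ref{attach}. By (U1), $\psi_\theta$ is then zero or a
single character indexed by a linear $\zeta$, and (1) follows. Parts (2) and
(3) follow from (U2) and Lemma \ref{torus}(2).
\end{proof}

For a subgroup $S$ of $T\cap G$, put $\nu(S)=1-(\phi|_S,1_S)$. By \eqref{exp},
\begin{equation}\label{count}
\nu(S)=\sum_{\text{orbits }O}(\text{coefficient of }O)\cdot
\#\{\theta\in O:\theta|_S\neq1\}.
\end{equation}

\section{Groups of BN-pair rank $1$}

\subsection{Groups $SL(2,q)$ and ${}^2B_2(q^2)$}

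\begin{lemma}\label{sl2}
Let $G=SL(2,q)$ and let $S$ be a torus of order $q+1$. Then $\phi=1$ on
$T_0\cap G$. If $\chi\neq St$, then $\chi=1_G+\sigma|_G$ for a cuspidal
$\sigma\in\Irr GL(2,q)$, and $\phi|_S=u+u^{-1}-1$, where $1\neq u\in\Irr S$ and
$u(-1)=1$. In this case $\nu(S)=2$.
\end{lemma}

\begin{proof}
Let $\rho$ be the regular character of a Sylow $p$-subgroup. The four families
of irreducible characters of $H=GL(2,q)$ restrict to $1$, $\rho$, $\rho+1$ and
$\rho-1$, while $\chi$ restricts to $\rho$. So $\chi$ is $\lambda\cdot St$ or
$\lambda-R_T^H\theta$, where $\lambda\in\Irr(H/G)$, $T$ is non-split and
$\theta$ is nonsingular. In both cases $\ov\chi_{T_0}=\lambda|_{T_0}$, so
$\phi=1$ on $T_0\cap G$. In the second case \eqref{exp} gives the formula with
$u=\theta|_S$, and $\phi(-1)=1$ gives $u(-1)=1$.
\end{proof}

\begin{lemma}\label{sz}
Let $G={}^2B_2(q^2)$. Then $\phi=1$ on $T_0$. If $\chi\neq St$, then $\nu(S)=4$
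for one of the tori $S$ of order $q^2\pm\sqrt2q+1$.
\end{lemma}

\begin{proof}
The linear character $\phi|_{T_0}$ is invariant under inversion and $|T_0|$ is
odd, so it is trivial. On each of the other two maximal tori $S$, the map $F$
is transitive on the roots. So all non-trivial characters of $S$ are
nonsingular, with orbits of length $4$. Hence $\phi|_S=1$ or $\nu(S)=4$.
\end{proof}

\subsection{Groups $SU(3,q)$}
In $H=U(n,q)$ we take for $T=\mu^n$ the diagonal torus with respect to an
orthonormal basis. It is elliptic, and $N=S_n$. A character is a tuple
$(a_1,\dots,a_n)\in A^n$. Its \emph{shape} is the partition of $n$ given by the
multiplicities of its entries, and $C_\theta$ is the corresponding product of
unitary groups. Twisting $T$ by $\lfloor n/2\rfloor$ disjoint transpositions
gives $T_0$.

\begin{lemma}\label{su3}
Let $G=SU(3,q)$ and $S=T\cap G$. Then $\phi=1$ on $T_0\cap G$. If
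$\chi|_G\neq St$, then $\nu(S)=6$, and every non-trivial constituent
$(k_1,k_2,k_3)|_S$ of $\phi|_S$ satisfies $3k_i=k_1+k_2+k_3$ for all $i$.
\end{lemma}

\begin{proof}
Characters of shape $(2,1)$ are attached to $T_0$. So at most one such orbit
occurs. Denote its coefficient by $M\in\{0,\pm1\}$, and represent it on $S$ by
$(a,a,0)$ with $a\neq0$. If $e=1$, write $\eta=(k_1,k_2,k_3)$ and
$u_i=k_1+k_2+k_3-3k_i$, so that $u_1+u_2+u_3=0$. On
$Z=\{(x,x,x^{-2}):x\in\mu\}$ we get
\[
\phi|_Z=m_0+M(x^{2a}+2x^{-a})+2e(x^{u_1}+x^{u_2}+x^{u_3}).
\]
This is a linear character, because $Z$ lies in a conjugate of $T_0\cap G$.

Suppose $M\neq0$. Then $m_0$ is even, as $\phi(1)=1$. Reducing the coefficients
modulo $2$ shows that $\phi|_Z=x^{2a}$. Subtract $x^{2a}$, divide by $2$, and
apply the additive map $x^k\mapsto k$. This gives $(M-1)a-Ma=0$, contrary to
$a\neq0$. Hence $M=0$.

The linear character $\lambda=\ov\chi_{T_0}$ has $b_\lambda=1$. It is invariant
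under the Weyl group of $T_0$, so it twists to a singular character of $T$. By
Lemma \ref{bounds}(1) and $M=0$, the shape is $(3)$. Thus $\phi=1$ on
$T_0\cap G$.

If $e=0$, then $m_0=1$. By Lemma \ref{bounds}(2), some $\theta$ of shape $(3)$
has $\gamma_\theta=1$, and so $\chi|_G=St$. If $e=1$, then $\nu(S)=6$, and all
$u_i$ are zero since $\phi|_Z$ is linear.
\end{proof}

\subsection{Consequences for arbitrary rank}

\begin{propo}\label{good}
Let $G$ have any rank.
\begin{itemize}
\item[(1)] We have $\phi=1$ on $T_0\cap G$. For every Levi subgroup $L$, the
group $Z(\mathbf L)\cap G$ lies in the kernel of $\ov\chi_L$.
\item[(2)] Suppose that $\chi$ extends to $H$. If $\theta$ is attached to
$T_0$, $\Phi_\theta\neq\Phi$, and $C_\theta$ has linear type or type
${}^2A_3$, then $\theta$ does not occur.
\item[(3)] If all nodes are good, then $\chi|_G=St$.
\end{itemize}
\end{propo}

\begin{proof}
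(1) As $\mathbf G$ is simply connected, $T_0\cap G$ is the product of the
groups $T_0\cap G_i$. The linear character $\phi|_{T_0\cap G}$ is trivial on
these by Lemmas \ref{sl2}--\ref{su3}. Now apply Lemma \ref{levi}.

(2) By (1) and Lemma \ref{attach} we have $b_\theta=0$. So $\psi_\theta=0$ by
(U1) or (U3).

(3) By (1), $(\chi,1_{P_\emptyset}^G)=1$. If $i\in J$, then
$(\chi,1_{P_J}^G)\leq(\phi\cdot St_{G_i},1_{G_i})=0$. Since
$St=\sum_J(-1)^{|J|}1_{P_J}^G$, we get $(\chi,St)=1$, and the degrees agree.
\end{proof}

\section{Groups of BN-pair rank $2$}

\subsection{Groups $SU(4,q)$ and $SU(5,q)$}

\begin{lemma}\label{su45}
Both nodes of $SU(4,q)$ and of $SU(5,q)$ are good.
\end{lemma}

\begin{proof}
First consider the node with $G_i=SL(2,q^2)$. An element $s$ of its torus of
order $q^2+1$ has eigenvalues $y,y^{-q},y^{q^2},y^{-q^3}$, together with $1$ if
$n=5$. So $s$ is conjugate to $s^{-q}$. If the node were bad, the character $u$
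of Lemma \ref{sl2} would satisfy $u^q=u^{\pm1}$, whence $u^2=u^{q^2+1}=1$. But
$4\nmid q^2+1$ and $u(-1)=1$, so $u=1$, a contradiction.

Suppose that the other node is bad. Its Levi subgroup is
$L=GL(1,q^2)\times U(n-2,q)$, where the first factor acts on the span of the
first two basis vectors. The shapes $(2,2)$, $(2,2,1)$ and $(4,1)$ are attached
to $T_0$, so do not occur by Proposition \ref{good}(2). The shape
$(2,1^{n-2})$ is attached to $L$. Let $M$ and $M'$ be the sums of the
coefficients of the orbits of shapes $(2,1^{n-2})$ and $(3,1^{n-3})$. Then
$|M|\leq1$.

Let $n=4$. Put $S=\{(1,1,y,y^{-1})\}$, $Z=\{(x,x,x^{-1},x^{-1})\}$ and
$S'=ZS$. As $Z$ is central in $\mathbf L$, Proposition \ref{good}(1) gives
$\nu(S')=\nu(S)=2$. An orbit of shape $(2,1,1)$ has twelve members. Two are
trivial on $S$, and these two agree on $S'$. An orbit of shape $(3,1)$ has four
members. Two are trivial on $S$ and none on $S'$. So \eqref{count} reads
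\[
2=24e+10M+2M',\qquad 2=24e+jM+4M',\qquad j\in\{10,12\}.
\]
Hence $2=24e+(20-j)M$, which is impossible.

Let $n=5$ and $S=\{(1,1,x,y,z):xyz=1\}$. Suppose that
$\theta=(a,a,k_1,k_2,k_3)$ of shape $(2,1,1,1)$ occurs. By Lemmas \ref{attach}
and \ref{su3}, $3k_i=k_1+k_2+k_3$ for all $i$. By Lemma \ref{attach} and
Proposition \ref{good}(1), $\theta$ vanishes on the cocharacter
$(3,0,-1,-1,-1)$ of $Z(\mathbf L)\cap\mathbf G$. So $3a=k_1+k_2+k_3$ as well.
This is impossible for four distinct elements of a cyclic group.

The orbits of shapes $(3,1,1)$ and $(3,2)$ have $18$ and $9$ members that are
non-trivial on $S$. So Lemma \ref{su3} and \eqref{count} give
$6\equiv120e\pmod9$, which is false for $e=0,1$.
\end{proof}

\subsection{Tori for the remaining groups}
For $Sp(4,q)$, $G_2(q)$ and ${}^3D_4(q)$, let $T$ be the twist of $T_0$ by the
longest element of $W$. On the coroots, $F$ then acts as $-q$, or as $-q$ times
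triality. For ${}^2F_4(q^2)$, let $T$ be one of the tori
$(\mathbb Z_{q^2+1})^2$ and $(\mathbb Z_{q^2\pm\sqrt2q+1})^2$. For these
$|N|=48$ and $|N|=96$ respectively \cite{Sh}, and $F/q$ is an isometry with
minimal polynomial $X^2+1$ or $X^2\pm\sqrt2X+1$. All these tori are elliptic.

A \emph{packet} is a minimal non-empty set of roots stable under $F$ and $-1$.
Each $\Phi_\theta$ is a union of packets. The packets are as follows.
\[
\begin{array}{l|c|l}
G&|N|&\text{packets}\\ \hline
Sp(4,q)&8&\text{two long and two short, of type }A_1\\
G_2(q)&12&\text{three long and three short, of type }A_1\\
{}^3D_4(q)&12&\text{three ``long'' of type }A_1,\text{ three ``short'' of type }3A_1\\
{}^2F_4(q^2)&48&\text{twelve of type }A_1+\tilde A_1\\
{}^2F_4(q^2)&96&\text{six of type }B_2
\end{array}
\]
In each case the roots orthogonal to a packet $\Psi$ form a packet
$\Psi^\perp$, and $N$ is transitive on the packets of each kind. (For
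${}^2F_4$, the stabiliser of $\Psi$ commutes with $F$. So it acts by rotations
on the planes spanned by $\Psi$ and $\Psi^\perp$, and has order at most $4$ or
$16$ respectively.)

Let $S_\Psi\subseteq T\cap G$ be the image of the lattice spanned by the
coroots of $\Psi$. Then $\theta$ is trivial on $S_\Psi$ if and only if
$\Psi\subseteq\Phi_\theta$. Choose $w$ in the Weyl group of $\Psi^\perp$ so
that $wF$ preserves a positive system of $\Psi^\perp$. Then $wF$ fixes a ray
in the span of $\Psi^\perp$, and the roots orthogonal to this ray are those of
$\Psi$. So $T_w$ lies in a Levi subgroup $L_\Psi$ with root system $\Psi$. In
particular, $S_\Psi$ is a non-split maximal torus of a conjugate of some $G_i$.
We call $i$ the node of $\Psi$.

\begin{lemma}\label{packet}
$(1)$ Suppose that the node $i$ of $\Psi$ has $G_i=SL(2,\cdot)$. At most one
orbit containing a character $\theta$ with $\Phi_\theta=\Psi^\perp$ occurs. If
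one does, its coefficient is $\pm1$, the node $i$ is bad, and
$\phi=\theta+\theta^{-1}-1$ on $S_\Psi$.

$(2)$ In $Sp(4,q)$, $G_2(q)$ and ${}^3D_4(q)$, no $\theta$ with
$\Phi_\theta=\Psi\cup\Psi^\perp$ occurs.
\end{lemma}

\begin{proof}
In (1), $\theta$ is attached to $L_\Psi$, so Lemmas \ref{attach},
\ref{bounds}(1) and \ref{sl2} apply. In (2), $W_\theta$ contains the longest
element of $W$. So $\theta$ is attached to $T_0$, and Proposition
\ref{good}(2) applies.
\end{proof}

\subsection{Groups $Sp(4,q)$}
Here $T\cap G=\mu^2$, and the restriction of a character to it is a pair
$(k,l)\in A^2$. The tori $S_1=\{(x,1)\}$ and $S_2=\{(x,x)\}$ belong to a long
and a short packet.

\begin{lemma}\label{sp4}
If one node of $Sp(4,q)$ is bad, then both are, and there is $d\in A$ of order
$7$ with $\phi(x,1)=c_d-1$ and $\phi(x,x)=c_{3d}-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{packet},
\[
\phi=m_0+e[k,l]+M_1[b,0]+M_2[a,a],
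\]
where the three orbits have lengths $8,4,4$, and $|M_i|\leq\nu(S_i)/2\leq1$. By
\eqref{count},
\[
\nu(S_1)=8e+2M_1+4M_2,\qquad \nu(S_2)=8e+4M_1+2M_2.
\]
If $\nu(S_1)=0$, then $M_1=0$, so $e=M_2=0$ and $\nu(S_2)=0$. The converse is
symmetric. Hence $\nu(S_1)=\nu(S_2)=2$, which forces $e=1$ and $M_1=M_2=-1$.
Then $m_0=1$.

By Lemma \ref{packet}, $\phi|_{S_1}=c_b-1$ and $\phi|_{S_2}=c_{2a}-1$.
Restricting the formula for $\phi$ to $S_1$ and $S_2$, we obtain
\[
c_k+c_l=c_a+c_b,\qquad c_{k+l}+c_{k-l}=c_{2a}+c_b.
\]
By the first equation we may take $(k,l)=(a,b)$, and nonsingularity gives
$0\neq a\neq\pm b$. By the second, after changing the sign of $b$ if
necessary, $a+b=-2a$ and $a-b=\pm b$. So $b=-3a$ and $4a=\pm3a$. Thus $a$ has
order $7$, and $d=b$ has the required properties.
\end{proof}

\subsection{Groups $G_2(q)$ and ${}^3D_4(q)$}

\begin{lemma}\label{g2}
Both nodes of $G_2(q)$ and of ${}^3D_4(q)$ are good.
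\end{lemma}

\begin{proof}
The packets correspond to the six reflections of the dihedral group $N$, and
those in $\Phi_\theta$ correspond to the reflections of a subgroup. By Lemma
\ref{packet}(2), a singular $\theta$ that occurs has in $\Phi_\theta$ one
packet, or the three packets of one kind, or all six. The coroot lattice is
spanned by the coroots of the long packets for $G_2$, and by those of the
short packets for ${}^3D_4$. Call this the second kind, and the other the first
kind. Three packets forming $\Phi_\theta$ must be of the first kind, and then
Lemma \ref{bounds}(2) applies.

Let $\nu_i\in\{0,2\}$ be $\nu(S_\Psi)$ for $\Psi$ of the $i$-th kind. Let
$M_1,M_2,M_3$ be the sums of the coefficients of the orbits for which
$\Phi_\theta$ is one packet of the first kind, one of the second kind, or three
packets. These orbits have lengths $6,6,2$, and \eqref{count} gives
\[
\nu_1=12e+4M_1+6M_2,\qquad \nu_2=12e+6M_1+4M_2+2M_3.
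\]
Orthogonal packets are of different kinds. So Lemmas \ref{packet}(1) and
\ref{bounds}(2) give $|M_1|\leq\nu_2/2$, $|M_2|\leq\nu_1/2$ and $M_3\leq1$.
Suppose that some node is bad.

\smallskip
\emph{Case $\nu_1=0$, $\nu_2=2$.} Then $M_2=0$, so $M_1=e=0$ and $M_3=1$. Hence
$\gamma_\theta=1$ for some $\theta$ with $C_\theta$ of type ${}^2A_2(q)$. For
${}^3D_4(q)$, the corresponding constituent of $\chi$ has degree
\[
q^3(q^3-1)(q^8+q^4+1)/(q^2-q+1)>q^{12},
\]
which is impossible. For $G_2(q)$ it has degree $q^6-q^3$ and is not unipotent.
Since $(\chi,1_{P_\emptyset}^G)=1$, the character $\chi$ also contains a
constituent of multiplicity one of $1_{P_\emptyset}^G$. This is not $1_G$,
because one node is good. So its degree is $q^6$ or $q(q^4+q^2+1)/3$
\cite[\S 13.9]{Ca}. Both exceed $q^3$, a contradiction.

\smallskip
\emph{Case $\nu_1=2$.} The first equation modulo $3$ gives $M_1=-1$. So
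$\nu_2=2$, $M_2=1-2e$ and $M_3=2-2e$. Hence $e=1$, $M_2=-1$ and $M_3=0$. As
$e=1$, every summand of $M_3$ is at most $0$, and therefore is $0$. Thus
\[
\phi=1+[\eta]-[\theta]-[\theta'],
\]
where $\Phi_\theta$ is a long packet and $\Phi_{\theta'}$ a short one.

Choose coroots $y_1,y_2,y_3$ of the three long packets with $y_1+y_2+y_3=0$.
Then $y_1-y_2$ is a coroot, or a sum of three coroots, of the short packet
orthogonal to $y_3$. Record a character by its values on $y_1,y_2,y_3$. These
lie in $A$, and $N$ acts on such triples by permutations and $-1$. We may take
\[
\eta=(k_1,k_2,k_3),\qquad\theta=(a,-a,0),\qquad\theta'=(b,b,-2b),
\qquad 2b\neq0,
\]
where by Lemma \ref{packet} we have $\phi\circ y_3=c_{2b}-1$ and
$\phi\circ(y_1-y_2)=c_{2a}-1$ on $\mu$. Substituting the formula for $\phi$
gives
\[
c_{k_1}+c_{k_2}+c_{k_3}=c_a+c_b+c_{2b},\qquad
\sum_{i<j}c_{k_i-k_j}=c_a+c_{2a}+c_{3b}.
\]
By the first equation we may assume that either $\eta=(b,-2b,b)$ and
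$a=\pm b$, or $\eta=(b,2b,-3b)$ and $a=\pm3b$. The second equation becomes,
respectively,
\[
c_0+c_{3b}=c_b+c_{2b}\qquad\text{or}\qquad
c_b+c_{4b}+c_{5b}=2c_{3b}+c_{6b}.
\]
The former contradicts $2b\neq0$. In the latter, two of $b,4b,5b$ equal
$\pm3b$, so two of $4b,7b,8b$ vanish. Hence $4b=0$. The equation then reduces
to $c_0=c_{2b}$, again a contradiction.
\end{proof}

\subsection{Groups ${}^2F_4(q^2)$}

\begin{lemma}\label{ree}
Both nodes of ${}^2F_4(q^2)$ are good.
\end{lemma}

\begin{proof}
Take $H=G$. If $\Phi_\theta$ contains two packets, its coroots form a closed
subsystem of rank $4$. By the Borel--de Siebenthal classification, the lattice
spanned by such a subsystem has $2$-power index in $Y$, except for
$A_2+\tilde A_2$, where the index is $3$. As $|T|$ is odd, either $\theta=1$,
or $\theta$ has order $3$ and $\Phi_\theta=A_2+\tilde A_2$. The latter can
happen only when $|N|=48$, and then $\Phi_\theta$ consists of three packets.
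Put $S=S_\Psi$. If $\Phi_\theta$ contains $j$ of the $n$ packets, then a
proportion $j/n$ of the orbit of $\theta$ is trivial on $S$.

Let $|N|=96$. A non-trivial singular orbit has length $24$, and $20$ of its
members are non-trivial on $S$. So $\nu(S)\equiv96e\pmod{20}$, and
$\nu(S)\neq4$. This holds for both tori, so the Suzuki node is good by Lemma
\ref{sz}.

Let $|N|=48$, and suppose that the other node is bad. Let $M$ and $M'$ be the
sums of the coefficients of the orbits with one and three packets. These
orbits have lengths $24$ and $8$, so
\[
2=48e+22M+6M'.
\]
Here $|M|\leq1$ by Lemma \ref{packet}, and $M'\leq1$ by Lemma \ref{bounds}(2)
with $r=q^2$. Hence $M=-1$, $e=1$ and $M'=-4$.

Now count the characters of order $3$ in $\phi|_S$. By Lemma \ref{sl2}, their
total multiplicity is non-negative. The singular orbits contribute at most
$6M'=-24$. So at least $24$ of the $48$ conjugates of $\eta$ have order $3$ on
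$S$. Thus $\Phi_{\eta^3}$ contains at least six packets, and $\eta^3=1$. But
$T$ has at most $8$ characters of order $3$, while the orbit of $\eta$ has
length $48$.
\end{proof}

\section{Two groups of higher rank}

\begin{lemma}\label{prod}
Let $G=K\times K'$, where $K=SL(2,q)$ belongs to a bad node. Then
$\phi(st)=\phi(s)\phi(t)$ for semisimple $s\in K$ and $t\in K'$.
\end{lemma}

\begin{proof}
Write $\chi=\sum_{\tau\in\Irr K'}\chi_\tau\otimes\tau$. Since the $\tau$ are
linearly independent, each $\chi_\tau$ is $p$-vanishing, and hence
$GL(2,q)$-invariant. By Lemma \ref{sl2}, $\chi|_K$ is a multiple of
$\phi\cdot St_K=1_K+\sigma|_K$. So $\chi_\tau=i\cdot1_K+j\cdot\sigma|_K$ for
some $i,j$, and evaluating at a transvection gives $i=j$. Thus $\chi$ is the
outer product of $\phi\cdot St_K$ and a character of $K'$.
\end{proof}

\subsection{Groups $SL(6,q)$}

\begin{lemma}\label{sl6}
All nodes of $SL(6,q)$ are good.
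\end{lemma}

\begin{proof}
The groups $G_i$ are conjugate, so suppose that all nodes are bad. A
non-trivial linear character takes a value with real part at most $-1/2$. So
by Lemma \ref{sl2} there is $s$ in the non-split torus of $SL(2,q)$ with
$\phi(s)\leq-2$. By Lemma \ref{prod}, the block diagonal matrix
$g=\operatorname{diag}(s,s,s)$ has $|\phi(g)|\geq8$.

Now $g$ lies in an elliptic torus $T\cong\mathbb F_{q^6}^\times$ of $GL(6,q)$,
for which $N$ is cyclic of order $6$. An orbit of length $d$ has
$C_\theta=GL(6/d,q^d)$ and is attached to $GL(d,q)^{6/d}$. By Lemma
\ref{bounds}(1), at most one orbit of each length $d$ occurs. Denote its
coefficient by $e_d\in\{0,\pm1\}$. The character $\lambda=\ov\chi_{T_0}$ has
$b_\lambda=1$ and $\Phi_\lambda=\Phi$, so $e_1=\pm1$. The equation
\[
1=\phi(1)=e_1+2e_2+3e_3+6e_6
\]
now forces $e_6=0$. Hence $|\phi(g)|\leq1+2+3<8$, a contradiction.
\end{proof}

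\subsection{Groups $Sp(6,q)$}

\begin{lemma}\label{sp6}
All nodes of $Sp(6,q)$ are good.
\end{lemma}

\begin{proof}
Suppose not. The two short nodes have conjugate groups $G_i$, so by Lemma
\ref{sp4} all nodes are bad. Let $T_1$ be the twist of $T_0$ by the longest
element of $W$. Then $T_1\cap G=\mu^3$, and we write the roots as
$\pm2\omega_i$ and $\pm\omega_i\pm\omega_j$. Let $T'$ and $T$ be the twists of
$T_1$ by the permutations $(12)$ and $(123)$.

The torus $T'$ lies in a Levi subgroup $L$ with roots $\pm(\omega_1+\omega_2)$
and $\pm2\omega_3$. It meets the derived group $SL(2,q)\times SL(2,q)$ in
$\{(x,x,y):x,y\in\mu\}$. By Lemmas \ref{sp4} and \ref{prod},
\begin{equation}\label{xxy}
\phi(x,x,y)=(x^{3d}+x^{-3d}-1)(y^d+y^{-d}-1),
\end{equation}
where $d$ has order $7$. Putting $y=x$ gives $\phi(x,x,x)=c_{2d}-c_d+1$.

The elements $(x,x,x)$ also lie in the elliptic torus $T$. So some
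$\theta\in\Irr T$ that restricts to $x^d$ has $m(T,\theta)<0$. In particular,
$\theta$ is singular. Let $a_i$ be its value on the coroot of $2\omega_i$, so
that $a_1+a_2+a_3=d$. The set $\Phi_\theta$ is stable under $(123)$. If it
contained $2\omega_i$ or $\omega_i+\omega_j$, we would get $2d=0$. Hence
$\Phi_\theta$ consists of the roots $\omega_i-\omega_j$, and all $a_i$ equal
some $a$ with $3a=d$.

Lemma \ref{bounds}(3) now gives $b_\theta>0$. As $\theta$ is attached to $L$,
Lemma \ref{attach} shows that $x^{2a}y^a$ appears in \eqref{xxy}. Since
$a\neq0$, we get $a=\pm d$. Then $d=\pm3d$, a contradiction.
\end{proof}

\section{$p$-vanishing characters in arbitrary rank}

\begin{proof}[Proof of Theorem \ref{main}]
The simple group is $G/Z(G)$, where $\mathbf G$ is simply connected and $Z(G)$
is a $p'$-group. So the given character inflates to a Steinberg-like character
of $G$. By Proposition \ref{good}(3), it suffices to show that all nodes are
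good. Lemmas \ref{g2} and \ref{ree} do this for $G_2$, ${}^3D_4$ and
${}^2F_4$.

For the other types we apply the preceding lemmas to subgroups $G_J$, as Lemma
\ref{levi} allows. If $i$ and $j$ are joined by a simple bond, then $G_i$ and
$G_j$ are conjugate, so $i$ is good if and only if $j$ is. It is therefore
enough to find one good node when all bonds are simple, and otherwise to show
that both ends of the double bond are good.
\begin{itemize}
\item[(1)] The types $A_n$ ($n>4$), $D_n$ ($n>5$), $E_6$, $E_7$, $E_8$ contain
$G_J\cong SL(6,q)$. Apply Lemma \ref{sl6}.
\item[(2)] The type $B_n$ ($n>5$) also contains $G_J\cong SL(6,q)$, so its long
nodes are good. The short node is then good by Lemma \ref{sp4}.
\item[(3)] In types $C_n$ ($n>2$) and $F_4$, the double bond lies in a
subdiagram $J$ with $G_J\cong Sp(6,q)$. Apply Lemma \ref{sp6}.
\item[(4)] In types ${}^2A_n$ ($n>2$), ${}^2D_n$ ($n>3$) and ${}^2E_6$, the
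two ends of the double bond give $G_J\cong SU(4,q)$ or $SU(5,q)$. Apply Lemma
\ref{su45}.\qedhere
\end{itemize}
\end{proof}

\end{document}
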